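\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FE}{\mathfrak{E}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sh}{\mathbin{\shuffle}}
\newcommand{\Zm}{Z^{\mathfrak{m}}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Extended Rooted Tree Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka's rooted tree maps obey a Leibniz rule and send admissible words to relations among multiple zeta values, but they miss a relation already in weight four. By adding one letter to the words that index them, we obtain explicit maps which keep both properties and whose images span the ideal of Drinfeld's pentagon equation. By the recent proof of the Deligne--Drinfeld conjecture, these are all the relations among motivic multiple zeta values. We also prove a converse to Tanaka's theorem: if all members of positive degree in a family with a Leibniz rule yield relations, then they are rooted tree maps.
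\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In \cite{T}, Tanaka let the Connes--Kreimer Hopf algebra of rooted trees act on $\FH:=\Q\langle x,y\rangle$. A forest $f$ with $n$ nodes raises the degree by $n$, and the action obeys the Leibniz rule
\begin{equation}\label{leib}
f(vw)=M(\Delta(f)(v\otimes w))\qquad(v,w\in\FH),
\end{equation}
where $\Delta$ is the coproduct and $M$ is concatenation. By a \emph{rooted tree map} we mean a $\Q$-linear combination of the maps attached to non-empty forests.

More generally, let $\CC=\bigoplus_{n\ge0}\CC_n$ be a graded coalgebra with finite-dimensional pieces, with $\CC_0$ spanned by a group-like element $\I$. We call a linear map $\CC\to\operatorname{End}(\FH)$ a \emph{Leibniz family} if $\I$ acts as the identity, $\CC_n$ raises the degree by $n$, and \eqref{leib} holds for all $f\in\CC$.

The following notation is used throughout.
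\begin{itemize}
\item $\FH^0:=\Q+x\FH y$ and $z:=x+y$.
\item $\sh$ is the shuffle product, and $\reg:\FH\to\FH^0$ is the $\sh$-homomorphism that fixes $\FH^0$ and kills $x$ and $y$.
\item $\partial_n$ is the derivation of $\FH$ with $\partial_n(x)=-\partial_n(y)=xz^{n-1}y$ (see \cite{IKZ}).
\item $\FH_e:=\Q\langle x,y,e\rangle=\FH\oplus\FE$, where $\FE$ is spanned by the words containing $e$.
\item $W_0$ is the component of $W\in\FH_e$ in $\FH$.
\end{itemize}

We begin by enlarging the class of rooted tree maps.

\begin{thm}\label{mthm1}
The recursion in Subsection \ref{subsec3.1} attaches to each $W\in\FH_e$, linearly in $W$, a linear map $T_W:\FH\to\FH$ with the following properties.
\begin{itemize}
\item[(a)] $T_1=\mathrm{id}$, $T_W(1)=W_0$, and $T_{v\sh W}(w)=v\sh T_W(w)$ for $v,w\in\FH$.
\item[(b)] The maps $T_{eV}$ with $V\in\Q\langle z,e\rangle$ are exactly the rooted tree maps.
\item[(c)] The maps $T_W$ with $W\in\FE$ all belong to one Leibniz family.
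\item[(d)] For each $W\in\FE$ there is $W^\natural\in\FE$ such that $\reg\circ\, T_W=T_{W^\natural}$ on $\FH^0$.
\end{itemize}
\end{thm}

We call $T_W$ an \emph{extended rooted tree map} if $W\in\FE$ and $T_W(\FH^0)\subset\FH^0$. By (d), every word containing $e$ gives one. Every rooted tree map is one by (b), since rooted tree maps preserve $\FH^0$.

Multiple zeta values (MZV's) are encoded by the linear map $Z:\FH^0\to\R$ with $Z(1)=1$ and
\[
Z(x^{k_1-1}y\cdots x^{k_r-1}y)=\zeta(k_1,\dots,k_r):=\sum_{m_1>\dots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}\quad(k_1>1).
\]
The main theorem of \cite{T} says that $f(\FH^0)\subset\ker Z$ for every rooted tree map $f$. Bachmann and Tanaka \cite{BT} showed that these relations span exactly the linear part of Kawashima's relation. In weight $k$ that space has codimension about $2^{k-1}/k$ in $\FH^0$ \cite{K}. It is contained in the space of drop~1 relations of Hirose, Maesaka, Seki and Watanabe \cite{HMSW}, whose codimension is a Fibonacci number. The expected codimension of $\ker Z$ is the much smaller number $d_k$ given by $\sum_kd_kt^k=(1-t^2-t^3)^{-1}$.

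Let $\FP$ be the ideal of $(\FH^0,\sh)$ generated by the coefficients of Drinfeld's pentagon equation \cite{D}; see Subsection \ref{subsec4.1}. Our main result extends Tanaka's theorem and determines the relations obtained.

\begin{thm}\label{mthm2}
For $W\in\FH_e$ and $w\in\FH^0$ we have
\[
Z(\reg T_W(w))=Z(\reg W_0)\,Z(w).
\]
In particular $f(\FH^0)\subset\ker Z$ for every extended rooted tree map $f$. Moreover, summing over these maps,
\[
\sum_f f(\FH^0)=\FP .
\]
\end{thm}

Let $\Zm$ be the analogue of $Z$ for motivic MZV's \cite{B2}. The Deligne--Drinfeld conjecture was proved in the recent preprint \cite{O}; see also \cite{H,W}. It is used only for the next statement.

\begin{cor}\label{mcor}
We have $\sum_f f(\FH^0)=\ker\Zm$. This space has codimension $d_k$ in weight $k$.
\end{cor}

The numbers of independent relations compare as follows, the first row being taken from \cite{BT}.
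\[
\begin{array}{l|rrrrrrrrr}
\text{weight}&4&5&6&7&8&9&10&11&12\\ \hline
\text{rooted tree maps}&2&5&10&23&46&98&200&413&838\\
\text{extended maps}&3&6&14&29&60&123&249&503&1012
\end{array}
\]
Replacing $\Zm$ by $Z$ in Corollary \ref{mcor} is equivalent to the period conjecture for MZV's, which we do not prove.

In Tanaka's family, every member of positive degree yields relations. The family in Theorem \ref{mthm1}(c) also has auxiliary members that do not. Our last theorem shows that this cannot be avoided, and so characterizes rooted tree maps. It concerns the real numbers $Z(w)$ and needs no transcendence hypothesis.

\begin{thm}\label{mthm3}
Suppose that a Leibniz family satisfies $f(\FH^0)\subset\ker Z$ for all $f\in\CC_n$ and all $n\ge1$. Then each such $f$ acts as a rooted tree map.
\end{thm}

The closest precedent for Theorem \ref{mthm2} is Furusho's theorem \cite{F2} that the confluence relations of Hirose and Sato \cite{HS} are equivalent to the pentagon equation. So the ideal $\FP$ is well studied, and what is new here is that an extension of rooted tree maps reaches it. Our recursion comes from the Fox derivative representation of the infinitesimal braid algebra. Enriquez and Furusho \cite{EF}, following Deligne and Terasoma, used this representation to study the harmonic coproduct. It is also an infinitesimal form of the Long--Moody construction \cite{Hir}.

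\section{Rooted Tree Maps and Braids}\label{sec2}

Products of elements of $\FH$ with elements of a graded algebra $\mathcal A$ are taken in $\FH\otimes\mathcal A$, completed by the degree in $\mathcal A$. Thus $\FH$ commutes with $\mathcal A$. With $\mathcal A$ the graded dual of $\CC$, a Leibniz family is the same as an algebra homomorphism from $\FH$ to this completion whose component along $\mathcal A_0=\Q$ is the identity and whose component along $\mathcal A_n$ raises the degree by $n$.

\subsection{A generating series}\label{subsec2.1}
Let $\diamond$ be the quasi-shuffle product on $\Q+\FH y$ in the letters $z^{k-1}y$, in which $z^{k-1}y$ and $z^{l-1}y$ merge to $-z^{k+l-1}y$. It extends to $\FH$ by $vz\diamond w=v\diamond wz=(v\diamond w)z$. We recall three facts.
\begin{itemize}
\item A rooted tree map $f$ satisfies $f(1)=0$ and $f(zw)=zf(w)$ \cite{T}.
\item It satisfies $f(xw)=x(F_f\diamond w)$ for all $w\in\FH$, with some $F_f\in\FH y$ (\cite{MT}; our conventions are those of \cite[\S2]{MTW}).
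\item Every element of $\FH y$ occurs as some $F_f$ \cite{BT}.
\end{itemize}

Let $\gamma_1,\gamma_2,\dots$ be noncommuting variables with $\deg\gamma_k=k$. Put
\[
\gamma:=\sum_{k\ge1}z^{k-1}\gamma_k,\qquad\Gamma:=(1-\gamma y)^{-1},
\]
and let $\Theta_\gamma$ be the algebra homomorphism on $\FH$ with $\Theta_\gamma(z)=z$ and $\Theta_\gamma(x)=x\Gamma$. The three facts can be restated as follows.

\begin{prop}\label{rtm}
The coefficients in $\Theta_\gamma$ of the monomials $\gamma_{k_1}\cdots\gamma_{k_r}$ $(r\ge1)$ span the space of rooted tree maps. The coefficient of $\gamma_n$ is $\partial_n$.
\end{prop}

\begin{proof}
We have $\Theta_\gamma(y)=z-x\Gamma=(1-\gamma z)y\Gamma$. For $w=z^{l_1-1}y\cdots z^{l_s-1}yz^j$, the quasi-shuffle rule gives
\[
\Gamma\diamond w=\Gamma\prod_{i=1}^s\bigl((1-\gamma z)z^{l_i-1}y\,\Gamma\bigr)\,z^j=\Gamma\,\Theta_\gamma(w).
\]
Hence $\Theta_\gamma(xw)=x(\Gamma\diamond w)$. The coefficient of $\gamma_{k_1}\cdots\gamma_{k_r}$ therefore sends $xw$ to $x(F\diamond w)$, where $F=z^{k_1-1}y\cdots z^{k_r-1}y$. It also kills $1$ and commutes with left multiplication by $z$. Since these $F$ form a basis of $\FH y$ and $\FH=\Q\oplus x\FH\oplus z\FH$, the first assertion follows. The coefficient of $\gamma_n$ is a derivation that agrees with $\partial_n$ on $x$ and $z$.
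\end{proof}

\subsection{The algebra $U$}\label{subsec2.2}
The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$ $(1\le i\ne j\le4)$ of degree one, with $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Let $U$ be the subalgebra of its enveloping algebra generated by
\[
a:=t_{13}+t_{23},\quad b:=-t_{34},\quad a':=t_{12},\quad b':=-t_{23}-t_{24},\quad c:=t_{23}.
\]
These elements are primitive and satisfy
\begin{equation}\label{rel}
\begin{gathered}
{}[a,a']=[b,b']=[a',b]=[a+a',c]=[b+b',c]=0,\\
{}[a,b']=[a'-b',c].
\end{gathered}
\end{equation}
By \eqref{rel}, each of the two families
\[
(\text{word in }a',b',c)(\text{word in }a,b),\qquad(\text{word in }a',b')(\text{word in }a,b,c)
\]
spans $U$. Both are bases. Indeed, it is standard that the kernel of the map $\mathfrak t_4\to\mathfrak t_3$ forgetting strand $2$ is free on $t_{12},t_{23},t_{24}$, and that the images of $a,b$ generate a free Lie algebra. The same applies to strand $3$ and $a',b'$. In particular \eqref{rel} is a presentation of $U$.

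The first basis gives
\begin{equation}\label{dec}
U=\Q\langle a,b\rangle\oplus a'U\oplus b'U\oplus cU .
\end{equation}
We write the second and third components of $g\in U$ as $a'\nabla_x(g)$ and $b'\nabla_y(g)$. The second basis gives a projection $\pi:U\to\Q\langle a,b,c\rangle$ with kernel $a'U+b'U$. It commutes with right multiplication by $a,b,c$. We also have $\pi(ga')=[\pi(g),a']$ and $\pi(gb')=[\pi(g),b']$, and these are computed from
\[
[c,a']=[a,c],\qquad[c,b']=[b,c],\qquad[a,b']=[c,a-b].
\]

For a word $W$ in $x,y,e$, let $\langle W,g\rangle$ be the coefficient of $W(a,b,c)$ in $\pi(g)$, and extend this linearly in $W$. Then $\FE$ is identified with the annihilator of $\Q\langle a,b\rangle+a'U+b'U$ in the graded dual of $U$.

\subsection{Two coactions}\label{subsec2.3}
Define algebra homomorphisms $\Lambda,\Lambda':U\to U\otimes\FH$ by
\begin{align*}
\Lambda(a)&=a\otimes1+1\otimes x,&\Lambda(b)&=b\otimes1+1\otimes y,\\
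\Lambda'(a')&=a'\otimes1+1\otimes x,&\Lambda'(b')&=b'\otimes1+1\otimes y,
\end{align*}
and in each case $g\mapsto g\otimes1$ on the other three generators. Both respect \eqref{rel}. For a word $v$, let $\Lambda_v(g)$ and $\Lambda'_v(g)$ be the coefficients of $v$ in $\Lambda(g)$ and $\Lambda'(g)$.

On $\Q\langle a,b,c\rangle$ the map $\Lambda_v$ is the transpose of the shuffle product with $v(a,b)$. Similarly, on $\Q\langle a',b',c\rangle$ the map $\Lambda'_v$ is the transpose of the shuffle product with $v(a',b')$. Since $\Lambda_v$ preserves $a'U+b'U$, we get
\begin{equation}\label{transp}
\langle v\sh W,g\rangle=\langle W,\Lambda_v(g)\rangle .
\end{equation}
If $h$ is a polynomial in $a,b,c,a'$, then $\Lambda'(h)\in h\otimes1+U\otimes\FH x$. So for such $h$, any $g\in U$, and any word $w$ ending in $y$,
\begin{equation}\label{lin}
\Lambda'_w(gh)=\Lambda'_w(g)h,\qquad\Lambda'_w(h)=0 .
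\end{equation}

\section{Extended Rooted Tree Maps}\label{sec3}

\subsection{Construction}\label{subsec3.1}
A \emph{ladder} is an unbranched rooted tree, possibly empty, with nodes coloured by the five symbols $a,b,a',b',c$. We read it as a word starting at the root, so that prefixing a colour is grafting onto a new root. The empty ladder acts on $\FH$ as the identity. With $\sgn(x)=1$ and $\sgn(y)=-1$, we set, for $u\in\{x,y\}$,
\begin{gather*}
(a\ell)(u):=x\,\ell(u),\qquad(b\ell)(u):=y\,\ell(u),\\
(a'\ell)(u):=u\,\ell(x),\qquad(b'\ell)(u):=u\,\ell(y),\qquad(c\ell)(u):=\sgn(u)\,x\,\ell(y).
\end{gather*}
These maps extend uniquely to $\FH$ by $\ell(vw)=\sum_{\ell=\ell_1\ell_2}\ell_1(v)\ell_2(w)$. The rules have the same shape as those of \cite[Theorem 1.1]{T}, with left and right exchanged.

Reading each ladder also as a monomial in $U$, put
\[
\theta(w):=\sum_\ell\ell(w)\otimes\ell,\qquad\beta:=(1-xa-yb)^{-1},\qquad T(w):=\theta(w)\beta .
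\]
Then $\theta$ is an algebra homomorphism. We define
\[
T_W(w):=\langle W,T(w)\rangle\in\FH\qquad(W\in\FH_e).
\]
For a word $W$, this map has integer coefficients and raises the degree by the length of $W$. The definition amounts to the recursion
\begin{equation}\label{rec}
\begin{aligned}
T(1)&=1+(xa+yb)T(1),\\
T(uw)&=(xa+yb)T(uw)+u\bigl(T(w)+a'T(xw)+b'T(yw)\bigr)\\
&\qquad+\sgn(u)\,xc\,T(yw).
\end{aligned}
\end{equation}

\subsection{Degree $1$ and $2$}\label{subsec3.2}
The maps $T_x$ and $T_y$ are the shuffle products with $x$ and $y$, and $T_e=\partial_1$ is the map of the tree with one node. In degree $2$, the map $T_{xe}$ is the combination of ladders $(ac)+(ca')-(ab')$. We find
\begin{gather*}
(ac)(xy)=x^2y^2-2x^3y,\qquad(ab')(xy)=3x^2y^2,\\
(ca')(xy)=xyxy+xy^2x-x^2yx .
\end{gather*}
Since $\reg(x^2yx)=-3x^3y$ and $\reg(xy^2x)=-2x^2y^2-xyxy$, we obtain
\[
\reg T_{xe}(xy)=x^3y-4x^2y^2 .
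\]
This is the relation $\zeta(4)=4\zeta(3,1)$, which rooted tree maps miss.

\subsection{General degree}\label{subsec3.3}
For a word $m$ in $x,y$, let $T(w)_m\in U$ be the coefficient of $m$ in $T(w)$, and put $\widetilde m:=m(a+a',b+b')\in U$.

\begin{prop}\label{fox}
For words $m,w$ and $u\in\{x,y\}$, we have $T(uw)_m=\Lambda'_w\nabla_u(\widetilde m)$.
\end{prop}

\begin{proof}
The first component of $\widetilde m$ in \eqref{dec} is $m(a,b)$. By \eqref{rel}, both $a+a'$ and $b+b'$ commute with $c$, and
\begin{align*}
(a+a')a'&=a'(a+a'),&(a+a')b'&=a'(b'+c)+b'(a-c)+c(b'-a'),\\
(b+b')a'&=a'b+b'a',&(b+b')b'&=b'(b+b').
\end{align*}
Writing $X_m=\nabla_x(\widetilde m)$ and $Y_m=\nabla_y(\widetilde m)$, we obtain $X_1=Y_1=0$ and
\begin{equation}\label{XY}
\begin{aligned}
X_{xm}&=m(a,b)+(a+a')X_m+(b'+c)Y_m,&\ Y_{xm}&=(a-c)Y_m,\\
Y_{ym}&=m(a,b)+a'X_m+(b+b')Y_m,&\ X_{ym}&=bX_m .
\end{aligned}
\end{equation}
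Now put $X'_m=\sum_wT(xw)_m\otimes w$ and $Y'_m=\sum_wT(yw)_m\otimes w$. By \eqref{rec}, these satisfy \eqref{XY} with $m(a,b)$ replaced by
\[
\sum_wT(w)_m\otimes w=m(a,b)\otimes1+(1\otimes x)X'_m+(1\otimes y)Y'_m .
\]
This is the recursion obtained by applying $\Lambda'$ to \eqref{XY}. Hence $X'_m=\Lambda'(X_m)$ and $Y'_m=\Lambda'(Y_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm1}]
(a) The first two assertions follow from the definition. By \eqref{transp}, the third follows from $\Lambda_vT(w)=v\sh T(w)$, which is clear for $v=1$. Let $v=u_1v_1$ with $u_1$ a letter, and apply $\Lambda_v$ to either line of \eqref{rec}. On the right, each $T$ is replaced by $\Lambda_vT$ and the constant $1$ disappears. One new term appears, namely $u_1$ times $\Lambda_{v_1}$ of the left side. Applying $v\sh(\,\cdot\,)$ has the same effect, with shuffle products in place of $\Lambda_v$ and $\Lambda_{v_1}$. The claim follows by induction on the degree in $\FH$.

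(b) Let $\nu:U\to\Q\langle a,c\rangle$ be the homomorphism that fixes $a,c$ and sends $b\mapsto a$ and $a',b'\mapsto-a$. For a word $V$ in $z,e$, the number $\langle eV,g\rangle$ is the coefficient of $cV(a,c)$ in $\nu(g)$. Indeed, both vanish on $a'U+b'U$, and they agree on $\Q\langle a,b,c\rangle$.

For the rest of (b) we apply $\nu$ to all coefficients. The rules for ladders become
\[
\theta(u)=u+za\,\theta(u)-ua\,\theta(z)+\sgn(u)\,xc\,\theta(y)\qquad(u\in\{x,y\}).
\]
Adding the two equations gives $\theta(z)=z$, and then
\[
(1-za+xc)\,\theta(x)=x(1-za+zc).
\]
Here $\beta=(1-za)^{-1}$. Put $\Theta(w)=\beta^{-1}\theta(w)\beta$ and $h=c\beta$. Then $\Theta(z)=z$ and $(1+xh)\Theta(x)=x(1+hz)$. Hence
\[
\Theta(x)=x(1+hx)^{-1}(1+hz)=x(1-\gamma y)^{-1},
\]
where $\gamma=(1+hz)^{-1}h=c(1-za+zc)^{-1}$. So $\Theta=\Theta_\gamma$ with $\gamma_k=c(a-c)^{k-1}$. The non-empty monomials in these $\gamma_k$ form a basis of $c\,\Q\langle a,c\rangle$. Finally, $T(w)=\beta\Theta(w)$ differs from $\Theta(w)$ only by monomials beginning with $a$. Now (b) follows from Proposition \ref{rtm}.

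(c) With coefficients in $U$ again, put $\Theta(w)=\beta^{-1}\theta(w)\beta$ and $N(w)=T(w)-w\beta$. Then $N(vw)=vN(w)+N(v)\Theta(w)$, so
\[
w\longmapsto\begin{pmatrix}w&N(w)\\0&\Theta(w)\end{pmatrix}
\]
is an algebra homomorphism. Its coefficients lie in $\Q\oplus\operatorname{Mat}_2(U_{>0})$ and its component of degree zero is the identity, so it is a Leibniz family. For $W\in\FE$ we have $\langle W,\beta\rangle=0$, and hence $T_W(w)=\langle W,N(w)\rangle$.

(d) Let $\lambda$ delete an initial $y$ from a word and let $\rho$ delete a final $x$, each giving $0$ when this is impossible. These maps are $\sh$-derivations vanishing on $\FH^0$. They are the two partial derivatives of the polynomial algebra $(\FH,\sh)=\FH^0[x,y]$, so Taylor's formula gives
\begin{equation}\label{taylor}
\reg(v)=\sum_{i,j\ge0}(-1)^{i+j}\,x^i\sh y^j\sh\rho^i\lambda^j(v).
\end{equation}
Let $w\in x\FH y$. By \eqref{rec} we have $\lambda T(w)=b\,T(w)$. Since $a'$ commutes with $a$ and $b$,
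\[
\nabla_x\bigl(\widetilde m\,(a+a')\bigr)=\nabla_x(\widetilde m)(a+a')+m(a,b).
\]
So Proposition \ref{fox} and \eqref{lin} give $\rho T(w)=T(w)(a+a')$.

Both $g\mapsto bg$ and $g\mapsto g(a+a')$ preserve $\Q\langle a,b\rangle+a'U+b'U$. Hence there are $W_{ij}\in\FE$, almost all zero, with $\langle W_{ij},g\rangle=\langle W,b^jg(a+a')^i\rangle$. By (a) and \eqref{taylor}, the element
\[
W^\natural:=\sum_{i,j}(-1)^{i+j}\,x^i\sh y^j\sh W_{ij}\in\FE
\]
satisfies $T_{W^\natural}(w)=\reg T_W(w)$. For $w=1$ both sides vanish.
\end{proof}

\section{Application to MZV's}\label{sec4}

\subsection{Pentagon equation}\label{subsec4.1}
Let $R$ be a commutative $\Q$-algebra, and let $\chi:(\FH,\sh)\to R$ be an algebra homomorphism with $\chi(x)=\chi(y)=0$. Put $\Phi(x,y):=\sum_m\chi(m)m$, summed over all words. Then $\log\Phi$ is a Lie series without linear terms. So $\Phi(g,h)=1$ if $g$ and $h$ commute. Also, $\Phi(g,h)$ does not change if an element commuting with both $g$ and $h$ is added to either argument. We use these two rules without comment.

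Drinfeld's pentagon equation for $\varphi(x,y)=\Phi(x,-y)$ is
\begin{multline*}
\varphi(t_{12},t_{23}+t_{24})\,\varphi(t_{13}+t_{23},t_{34})\\
=\varphi(t_{23},t_{34})\,\varphi(t_{12}+t_{13},t_{24}+t_{34})\,\varphi(t_{12},t_{23}).
\end{multline*}
In our generators it says that
\[
E:=\Phi(c,b)\,\widetilde\Phi\,\Phi(a',-c)-\Phi(a',b')\,\Phi(a,b),\qquad\widetilde\Phi:=\Phi(a+a',b+b'),
\]
vanishes in the completion of $R\otimes U$. The equation holds for $\chi=Z\circ\reg$, because $\varphi$ is then the KZ associator \cite{D,LM}.

We define $\FP$ as the ideal of $(\FH^0,\sh)$ generated by the coefficients of $E$ for $R=\FH^0$ and $\chi=\reg$.

\subsection{Main result}\label{subsec4.2}

\begin{thm}\label{equiv}
For $\chi$ as above, $E=0$ if and only if
\begin{equation}\label{prod}
\chi(T_W(w))=\chi(W_0)\chi(w)\qquad\text{for all }W\in\FH_e,\ w\in\FH^0 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: an identity.} Write $\Phi=1+x\Phi_x+y\Phi_y$, and put $g=\Phi_x(a',-c)$ and $\mu=1+a'g$. Every non-constant monomial of $\Phi(c,b)=\Phi(c,-b')$ begins with $b'$ or $c$, so this left factor has no effect on $\nabla_x$. Moreover $c$ commutes with $\widetilde\Phi$, and $a'$ commutes with the first component $\Phi(a,b)$ of $\widetilde\Phi$ in \eqref{dec}. Hence
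\[
\nabla_x\bigl(\widetilde\Phi\,\Phi(a',-c)\bigr)=\nabla_x\bigl(\widetilde\Phi\,(1+a'g)\bigr)=\nabla_x(\widetilde\Phi)\,\mu+\Phi(a,b)\,g,
\]
and therefore
\[
\nabla_x(E)=\nabla_x(\widetilde\Phi)\,\mu+\Phi(a,b)\,g-\Phi_x(a',b')\,\Phi(a,b).
\]
Let $w$ be a word ending in $y$. The series $g$, $\mu$ and $\Phi(a,b)$ do not involve $b'$. So \eqref{lin} and Proposition \ref{fox} give
\[
\bigl(\Lambda'_w\nabla_xE\bigr)\mu^{-1}=\chi(T(xw))-\Lambda'_w\bigl(\Phi_x(a',b')\bigr)\,\Phi(a,b)\,\mu^{-1}.
\]
Here $\Lambda'_w(\Phi_x(a',b'))$ is a series in $a',b'$ with constant term $\chi(xw)$, and $\Phi(a,b)\mu^{-1}\equiv\Phi(a,b)$ modulo $a'U$. Applying $\pi$, we obtain
\begin{equation}\label{key}
\pi\Bigl(\bigl(\Lambda'_w\nabla_xE\bigr)\mu^{-1}\Bigr)=\pi\bigl(\chi(T(xw))\bigr)-\chi(xw)\,\Phi(a,b).
\end{equation}
The pairing of $W$ with the right side is $\chi(T_W(xw))-\chi(W_0)\chi(xw)$. As \eqref{prod} is trivial for the empty word, $E=0$ implies \eqref{prod}.

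\emph{Step 2: the leading term of $E$.} Conversely, assume \eqref{prod} and suppose that $E\ne0$. Let $\delta$ be the non-zero homogeneous component of $E$ of least degree. Since $E$ is a difference of two group-like series, $\delta$ is primitive. Thus it is a Lie polynomial in the five generators.

The homomorphism that kills $a',b',c$ and fixes $a,b$ sends $E$ to $0$. Hence $\delta$ is a Lie polynomial in the free variables $a',b',c$. The homomorphism that kills $a,b,c$ and fixes $a',b'$ also sends $E$ to $0$. Hence every monomial of $\delta$ contains $c$.

From now on, words are in the letters $a',b',c$. We write $\delta[V]$ for the coefficient of $V$ in $\delta$, extended linearly in $V$. The lowest component of \eqref{key} says that $\Lambda'_w\nabla_x\delta$ lies in the kernel of $\pi$. By \eqref{dec}, none of its monomials begins with $c$. In other words,
\[
\delta[a'(w\sh cV)]=0
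\]
for all words $V$ and all words $w$ ending in $b'$. By Lemma \ref{lie} below, this is the case $j=0$ of the following statement:
\begin{equation}\label{prefix}
\delta[va'(b')^jcV]=0\quad\text{for all $V$ and all words $v$ beginning with $b'$.}
\end{equation}
The general case follows by induction on $j$. Indeed, a Lie polynomial vanishes on shuffle products of non-empty words, and
\begin{multline*}
b'\sh va'(b')^{j-1}cV=j\,va'(b')^jcV\\
+(b'\sh v)a'(b')^{j-1}cV+va'(b')^{j-1}c\,(b'\sh V).
\end{multline*}
Cutting each monomial of $\delta$ at its first $c$, we conclude from \eqref{prefix} that no monomial of $\delta$ begins with $(b')^ia'$ for $i\ge1$.

\emph{Step 3: a reflection.} One checks on \eqref{rel} that
\[
\iota:\quad a'\mapsto c,\quad c\mapsto a',\quad b'\mapsto-b',\quad a\mapsto a+a'-c,\quad b\mapsto b+b'
\]
defines an involution of $U$. We have
\[
\iota(E)=\Phi(a',b')\,\Phi(a,b)\,\Phi(c,-a')-\Phi(c,b)\,\widetilde\Phi,
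\]
and hence
\[
\iota(E)+E\,\Phi(c,-a')=\Phi(c,b)\,\widetilde\Phi\,\bigl(\Phi(a',-c)\Phi(c,-a')-1\bigr).
\]
The left side vanishes below the degree of $\delta$, so the last factor on the right does too. Comparing the components in that degree, we see that $\iota(\delta)+\delta$ involves only $a'$ and $c$. Since $\iota$ exchanges $a'$ and $c$, Step~2 shows that no monomial of $\delta$ begins with $(b')^ic$ for $i\ge1$.

Thus no monomial of $\delta$ begins with $b'$. By Lemma \ref{lie}, $\delta$ does not involve $b'$ at all. Finally, the substitution
\[
a\mapsto-a',\quad b\mapsto0,\quad b'\mapsto-c,\quad a'\mapsto a',\quad c\mapsto c
\]
respects \eqref{rel} and fixes $\delta$. It sends $E$ to $\Phi(a',-c)-\Phi(a',-c)=0$. So $\delta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
The product formula is Theorem \ref{equiv} for $\chi=Z\circ\reg$. By Theorem \ref{mthm1}(d),
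\[
\mathfrak R:=\sum_ff(\FH^0)=\sum_{W\in\FE}\reg T_W(\FH^0),
\]
and by Theorem \ref{mthm1}(a) this is an ideal of $(\FH^0,\sh)$.

Let $J$ be any ideal of $(\FH^0,\sh)$, and let $\chi$ be $\reg$ modulo $J$. For $W\in\FH$, condition \eqref{prod} holds automatically, because $T_W(w)=W\sh w$. Thus \eqref{prod} means $\mathfrak R\subset J$, while $E=0$ means $\FP\subset J$. Applying Theorem \ref{equiv} to $J=\mathfrak R$ and to $J=\FP$ gives $\mathfrak R=\FP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor}]
We recall the standard deduction of $\FP=\ker\Zm$ from the following results.
\begin{itemize}
\item Motivic MZV's satisfy the shuffle product formula and the pentagon equation \cite[Chapter 25]{A}. In weight $k$ they span a space of dimension $d_k$ \cite{B2}.
\item A homogeneous Lie polynomial of degree at least $3$ that satisfies the linearized pentagon equation lies in the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{F1}.
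\item $\mathfrak{grt}_1$ is free on one generator in each odd degree at least $3$ \cite[Theorem 1.1]{O}.
\end{itemize}
By the first, $\FP\subset\ker\Zm$. Taking $R=\Q[\varepsilon]/(\varepsilon^2)$, we see that the indecomposables of $\FH^0/\FP$ in weight $k\ge2$ are dual to the Lie solutions of degree $k$ of the linearized pentagon equation. In degree $2$ these have dimension at most one. By the other two results and the Poincar\'e--Birkhoff--Witt theorem, the Hilbert series of $\FH^0/\FP$ is coefficientwise at most
\[
\frac1{1-t^2}\cdot\frac1{1-t^3-t^5-t^7-\cdots}=\frac1{1-t^2-t^3}.
\]
This is the Hilbert series of its quotient $\FH^0/\ker\Zm$, so $\FP=\ker\Zm$.
\end{proof}

\subsection{Characterization of rooted tree maps}\label{subsec4.3}

\begin{proof}[Proof of Theorem \ref{mthm3}]
View the family as an algebra homomorphism $\Psi$ with coefficients in the graded dual $\mathcal A$ of $\CC$. By Proposition \ref{rtm}, it suffices to find $\gamma_k\in\mathcal A_k$ with $\Psi=\Theta_\gamma$.

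Suppose that $\gamma_1,\dots,\gamma_{n-1}$ have been chosen so that, with the remaining $\gamma_k$ set to zero, $\Psi$ and $\Theta_\gamma$ agree below degree $n$. Both are algebra homomorphisms, so each coordinate of $\Psi-\Theta_\gamma$ along $\mathcal A_n$ is a derivation raising the degree by $n$. This derivation maps $\FH^0$ into $\ker Z$, by the hypothesis and by Tanaka's theorem. By Lemma \ref{der} below, it is a rational multiple of $\partial_n$.

So the component of $\Psi-\Theta_\gamma$ in degree $n$ is $\partial_n\otimes\gamma_n$ for some $\gamma_n\in\mathcal A_n$. With this value of $\gamma_n$, the two homomorphisms agree through degree $n$.
\end{proof}

\subsection{Lemmata}\label{subsec4.4}
Two lemmas remain to be proved. The first is well known. We write $\bar v$ for the reverse of a word $v$ and $|v|$ for its length.

\begin{lem}\label{lie}
For a Lie polynomial $\delta$, a letter $u$, and words $v,V$, we have
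\[
\delta[vuV]=(-1)^{|v|}\,\delta[u(\bar v\sh V)].
\]
\end{lem}

\begin{proof}
Since $\delta$ vanishes on shuffle products of non-empty words, it is enough to show
\[
vuV=\sum_{v=v_1v_2}(-1)^{|v_2|}\,v_1\sh u(\bar v_2\sh V).
\]
Let $v$ be non-empty, and split each shuffle product according to the factor that supplies the first letter. The terms in which the second factor does so add up to $u\bigl(\sum(-1)^{|v_2|}v_1\sh\bar v_2\sh V\bigr)$, which is $0$ by the antipode identity. The other terms add up to $vuV$ by induction on $|v|$.
\end{proof}

\begin{lem}\label{der}
Let $D$ be a derivation of $\FH$ that raises the degree by $n\ge1$ and satisfies $D(\FH^0)\subset\ker Z$. Then $D\in\Q\,\partial_n$.
\end{lem}

\begin{proof}
Put $P=D(x)$ and $Q=D(y)$. From $D(xy)=Py+xQ\in x\FH y$ we get $P\in x\FH$ and $Q\in\FH y$. Write
\[
P=x(P_1x+P_2y),\qquad Q=(xQ_1+yQ_2)y,
\]
with $P_i,Q_i$ homogeneous of degree $n-1$.

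\emph{Step 1: $D$ acts on power series.} Let $x$ act on $t\R[[t]]$, and $y$ on $\R[[t]]$, by
\[
xF=\int_0^tF(s)\frac{ds}s,\qquad yF=\int_0^tF(s)\frac{ds}{1-s}.
\]
For $v\in\FH y$ write $v\cdot1=\sum_{m\ge1}c_m(v)t^m$. The $c_m(v)$ are bounded in $m$, and $Z(v)=\sum_mc_m(v)$ when $v\in x\FH y$. Write $Pt^l=\sum_{m\ge l}P_{ml}t^m$ for $l\ge1$. As $P\in x\FH$ has degree at least $2$, we have $P_{ml}=O(m^{-3/2})$ uniformly in $l$. Put
\[
A_{ml}:=\frac{P_{ml}}{l^{-1}-m^{-1}}\quad(m>l),\qquad A_{ll}:=-\sum_{m>l}A_{ml}.
\]
The sum converges, since $A_{ml}=O(l^2m^{-3/2})$ for $m>l$. For $v\in\FH y$ and large $N$,
\begin{align*}
0&=Z(D(x^Nv))\\
&=\sum_{i+j=N-1}\ \sum_{m\ge l}m^{-i}P_{ml}\,l^{-j}c_l(v)+\sum_mm^{-N}c_m(Dv)\\
&=\sum_mm^{-N}\Bigl(NmP_{mm}c_m(v)+c_m(Dv)-\sum_{l\le m}A_{ml}c_l(v)\Bigr).
\end{align*}
Each bracket is a polynomial in $N$ of degree at most one, whose coefficients grow at most polynomially in $m$. If some bracket were non-zero, the first such term would dominate as $N\to\infty$. So all brackets vanish identically, and $c_m(Dv)=\sum_{l\le m}A_{ml}c_l(v)$.

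Let $A$ be the $t$-adically continuous operator with $A1=0$ and $At^l=\sum_{m\ge l}A_{ml}t^m$. We have shown that $(Dv)\cdot1=A(v\cdot1)$ for $v\in\Q+\FH y$. The series $v\cdot1$ span a dense subspace, since $y^m\cdot1=t^m/m!+\cdots$. As $D$ is a derivation, it follows that $[A,x]=P$ on $t\R[[t]]$ and $[A,y]=Q$ on $\R[[t]]$.

Let $p=t\,\frac d{dt}$ and $q=(1-t)\frac d{dt}$. Then $px$ and $qy$ are identity maps, and $xpF=yqF=F-F(0)$. Hence $[p,A]=pPp$ and $[q,A]=qQq$. Since $[p,q]=-p-q$, the Jacobi identity gives
\begin{equation}\label{jac}
[p,qQq]-[q,pPp]+pPp+qQq=0\qquad\text{on }\R[[t]].
\end{equation}

\emph{Step 2: integral kernels.} For $G\in\FH$ and $0<s\le t<1$, let $I(G)$ be the iterated integral from $s$ to $t$ obtained by reading $x,y$ as $dr/r$, $dr/(1-r)$, with the first letter nearest to $t$. We use two standard facts; see \cite[\S5]{B1}.
\begin{itemize}
\item As $s\to0$, the function $I(G)$ is, up to $o(1)$, a polynomial in $\log s$ whose constant term is the regularized multiple polylogarithm $\Li_G(t)$.
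\item As $m$ runs over all words, the $\Li_m(t)$ are linearly independent over $\R(t)$. So are the $I(m)$ for fixed $s$.
\end{itemize}
For a polynomial $F$ we have $pPpF=\int_0^tK_0\,dF(s)$ and $qQqF=\int_0^tK_1\,dF(s)$, where
\[
K_0(t,s)=I(P_1)+\frac s{1-s}I(P_2),\qquad K_1(t,s)=\frac{1-t}tI(Q_1)+I(Q_2).
\]
Put $\xi_0=t\partial_t+s\partial_s$, $\xi_1=(1-t)\partial_t+(1-s)\partial_s$, and $K=(\xi_0+1)K_1-(\xi_1-1)K_0$. Apply \eqref{jac} to $F$ and integrate by parts. The boundary terms at $s=t$ cancel, and we obtain
\[
\lim_{\epsilon\to0}\Bigl(\int_\epsilon^tK\,dF(s)-(1-\epsilon)K_0(t,\epsilon)F'(\epsilon)\Bigr)=0 .
\]
The function $sK(t,s)$ is integrable on $(0,t)$. Taking $F=s^j$ for $j\ge2$ shows that all its moments vanish, so $K=0$. Taking $F=s$ then gives $K_0(t,\epsilon)\to0$. Hence $\Li_{P_1}=0$, and so $P_1=0$.

Let $\tau$ be the anti-automorphism of $\FH$ exchanging $x$ and $y$. By the duality $Z\circ\tau=Z$, the derivation $\tau D\tau$ satisfies the same hypotheses as $D$. Applying the last conclusion to it gives $Q_2=0$.

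\emph{Step 3: conclusion.} The equation $K=0$ now reads
\[
I(P_2+Q_1)=\frac{1-t}t\,\xi_0I(Q_1)-\frac s{1-s}\,\xi_1I(P_2).
\]
The right side is a combination of iterated integrals of length $n-2$ whose coefficients are rational functions. By linear independence $Q_1=-P_2$, and so the right side vanishes. Multiplying it by $-t(1-s)$ gives
\[
\bigl(t(1-t)\partial_t+s(1-s)\partial_s\bigr)I(P_2)=0 .
\]
For $n\ge2$, write $P_2=xG_1+yG_2=G_3x+G_4y$. Linear independence turns the last equation into
\[
(1-t)G_1+tG_2=(1-s)G_3+sG_4 .
\]
So all $G_i$ are equal, and $P_2=zG_1=G_1z$. The centralizer of $z$ in $\FH=\Q\langle z,y\rangle$ is $\Q[z]$, whence $P_2\in\Q z^{n-1}$. This also holds for $n=1$. Therefore $P=-Q\in\Q\,xz^{n-1}y$, which is the assertion.
\end{proof}

\end{document}
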